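\documentclass[preprint,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Breaking dynamical symmetries by repeated observation of a single state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coherent control assisted by nonselective measurements is analyzed for systems with dynamical symmetry. In the three-level system where fields alone transfer $50\%$ of the population and one level measurement raises this to $68.7\%$, the optimal yield with $N$ measurements is shown to be $1-1/n+1/(2n^{2})$, where $n=N+2$, with an error below $3/(2n^{3})$. Explicit pulses are given, and continuous observation is also treated. The limiting yield is then found for every finite system whose Hamiltonians have no common invariant subspace. Repeatedly observing the population of any one fixed state allows every pure state to be transferred to every other, with a loss of the optimal order $1/N$ and without feedback. The only exception occurs when a complex conjugation preserves both the propagators and the observed state, and the limiting yield in that case is obtained in closed form.
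\end{abstract}
\maketitle

\section{Introduction}

A measurement disturbs a quantum system even when its outcome is discarded, and the disturbance can serve as a control. For a two-level system in which any observable is available, the best sequence of $N$ measurements is known~\cite{Pechen06,Shuang08}, and transfer between pure states of larger systems has been reduced to that case~\cite{Wang15}. A different situation arises when the observables are restricted and must cooperate with fields whose action is limited by a dynamical symmetry.

The standard example is a ladder of three equally spaced levels with equal dipole couplings. No field can move more than half of the population from the ground level to the middle one~\cite{Turinici01,Shuang07}. Shuang, Zhou, Pechen, Wu, Shir and Rabitz~\cite{Shuang08} showed that one measurement of the ground population raises the maximum to $3(9+\sqrt6)/50\approx68.7\%$. Elovenkova and Pechen~\cite{Elovenkova23} later classified all critical points of this one-measurement problem. Other studies treat the measured observable itself as something to be designed for the transfer at hand~\cite{Vilela03,Sugny08}.

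Frequent observation of a fixed projector confines the motion to a subspace~\cite{Facchi02}. Burgarth \textit{et al.}~\cite{Burgarth14} found that the projected Hamiltonians can generate a much larger Lie algebra than the original ones. Blocking a single level is known to give universal control of the remaining subspace in specially constructed systems~\cite{Orsucci15,Arenz16}. It has also been proposed for shaping cavity fields~\cite{Raimond10} and used to entangle noninteracting qubits~\cite{Blumenthal22}. These results concern particular or generic Hamiltonians. They do not decide whether a prescribed observation removes a prescribed symmetry, or what yield is possible with a given number of measurements.

This paper addresses both questions. For the three-level ladder, the optimal yield is located for every $N$ within an interval of width less than $3/[2(N+2)^{3}]$. For an arbitrary irreducible system and an arbitrary observed state, the limiting yield between any two pure states is determined exactly. To our knowledge neither result has been obtained before. Section II sets up the problem and derives the inequalities used later. Sections III and IV treat the ladder with instantaneous and continuous observations. Section V contains the general result, and Sec.~VI summarizes.

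\section{Observations and dynamical symmetry}

Consider a system on $V=\mathbb{C}^{d}$, $d\ge2$, with Hamiltonian $H_{0}-\sum_{l}\varepsilon_{l}(t)\mu_{l}$. Let $\fk\subset\mathfrak{su}(d)$ be the Lie algebra generated by the traceless parts of $iH_{0}$ and $i\mu_{l}$, and let $K$ be its connected group. The system is \emph{irreducible} if $\fk$ has no invariant subspace other than $0$ and $V$. By Schur's lemma $\fk$ then has no center, so it is semisimple and $K$ is compact. With unrestricted fields and durations, the attainable propagators are exactly the elements of $K$, up to a phase~\cite{Jurdjevic72}. Below, $v$ is a unit vector, $P=vv^{\dagger}$ and $Q=1-P$.

\subsection{Instantaneous measurements}

A nonselective measurement of an observable with eigenprojectors $\Pi_{i}$ acts as $\cM(\rho)=\sum_{i}\Pi_{i}\rho\Pi_{i}$. A protocol starts from a pure state $\psi$ and applies $U_{1},\dots,U_{N+1}\in K$, with one measurement between consecutive propagators. Its yield for a pure target $\phi$ is $Y=\langle\phi|\rho_{\rm final}|\phi\rangle$. The largest yield with at most $N$ measurements is denoted $Y_{N}$.

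A \emph{record} is a choice of one eigenprojector $\Pi^{(k)}$ at each measurement. The yield is the sum over all records of
\begin{equation}
S=\bigl|\langle\phi|U_{N+1}\Pi^{(N)}U_{N}\cdots\Pi^{(1)}U_{1}|\psi\rangle\bigr|^{2}.
\end{equation}
The largest term $S_{\max}$ controls the whole sum:
\begin{equation}
S_{\max}\le Y\le\tfrac12\left(1+S_{\max}^{2}\right).\label{record}
\end{equation}
To prove the upper bound, measure a unit vector $u$. Let $p$ be the largest outcome probability and $u'$ the corresponding normalized state. The other eigenvalues of $\cM(uu^{\dagger})$ are at most $1-p$, so
\begin{equation}
\cM(2uu^{\dagger}-1)\le(2p-1)(2u'u'^{\dagger}-1).
\end{equation}
If $p\le1/2$, the left side is also $\le0$. Now follow the most probable outcome at every step, with probabilities $p_{1},\dots,p_{N}$, and let $p_{N+1}$ be the target population of the resulting normalized state. All the maps preserve operator inequalities and the identity. Hence either $Y\le1/2$, or all $p_{k}>1/2$ and
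\[
2Y-1\le\prod_{k=1}^{N+1}(2p_{k}-1)\le\prod_{k=1}^{N+1}p_{k}^{2}\le S_{\max}^{2}.
\]

\subsection{Continuous measurements}

Observation of $P$ with strength $\gamma$ is described, in the normalization of Ref.~\cite{Shuang08}, by
\begin{equation}
\dot\rho=\mathcal{L}\rho=-i[H(t),\rho]-\gamma[P,[P,\rho]].\label{master}
\end{equation}
The last term equals $-\gamma(P\rho+\rho P)+2\gamma P\rho P$. Dropping the positive part $2\gamma P\rho P$ gives
\begin{equation}
\rho(t)\ge\xi(t)\xi(t)^{\dagger},\qquad\dot\xi=(-iH-\gamma P)\xi,\quad\xi(0)=\psi.\label{noclick}
\end{equation}
For an upper bound, define a unit vector $u(t)$ and a number $w(t)>0$ by
\begin{equation}
\dot u=-iHu-\gamma(1-2p)(P-p)u,\qquad\dot w=-2\gamma p(1-p)w,\label{uw}
\end{equation}
where $p=\langle u|P|u\rangle$, $u(0)=\psi$ and $w(0)=1$. Put $G=w^{2}(2uu^{\dagger}-1)$ and $\eta=(P-p)u$. Substituting $Pu=pu+\eta$ gives
\[
\dot G-\mathcal{L}G=4\gamma w^{2}\left[p(1-p)(1-uu^{\dagger})-\eta\eta^{\dagger}\right].
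\]
The right side is nonnegative because $\eta\perp u$ and $\|\eta\|^{2}=p(1-p)$. The propagator of Eq.~(\ref{master}) is positive and fixes the identity, so Duhamel's formula yields
\begin{equation}
2\rho(t)-1\le w(t)^{2}\left[2u(t)u(t)^{\dagger}-1\right].\label{envelope}
\end{equation}

\subsection{Symmetry under a conjugation}

A \emph{conjugation} is an antiunitary operator $C$ with $C^{2}=1$. If it commutes with $\fk$, then the quadratic form $q(\xi)=\langle C\xi|\xi\rangle$ is conserved by $K$. A vector is called \emph{real} if $C\xi=\xi$ and \emph{null} if $q(\xi)=0$. With $\im\xi=(\xi-C\xi)/2i$ one has $2\|\im\xi\|^{2}=\|\xi\|^{2}-\re q(\xi)$. We will use the $K$-invariant quantity
\begin{equation}
s(\xi)=\sqrt{\|\xi\|^{2}-|q(\xi)|}=\sqrt2\,\min_{\theta}\|\im(e^{i\theta}\xi)\|.
\end{equation}
It vanishes on multiples of real vectors and equals the norm on null vectors.

A null vector $\nu$ has $\sqrt2\|\im(e^{i\theta}\nu)\|=\|\nu\|$ for all $\theta$. The triangle inequality therefore gives
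\begin{equation}
|s(\xi+\nu)-s(\xi)|\le\|\nu\|\qquad(\nu\text{ null}).\label{lip}
\end{equation}
For a projector $\Pi$, write $\ell=\|(1-\Pi)\xi\|$. Then
\begin{subequations}\label{step}
\begin{align}
s(\xi)&\le s(\Pi\xi)+\ell&&\text{if $\Pi=P$ or $Q$, with $v$ null},\label{stepa}\\
s(\xi)^{2}&\le s(\Pi\xi)^{2}+2\ell^{2}&&\text{if $\Pi$ commutes with $C$}.\label{stepb}
\end{align}
\end{subequations}
Indeed, Eq.~(\ref{lip}) gives $s(\xi)\le s(Q\xi)+\|P\xi\|\le\|Q\xi\|+s(P\xi)$, which contains both cases of Eq.~(\ref{stepa}). Equation~(\ref{stepb}) follows from $q(\xi)=q(\Pi\xi)+q((1-\Pi)\xi)$, which implies $|q(\xi)|\ge|q(\Pi\xi)|-\ell^{2}$.

\section{Three-level system assisted by instantaneous measurements}

The ladder of Ref.~\cite{Shuang08} has $H_{0}=\mathrm{diag}(1,2,3)$ and $\mu=|0\rangle\langle1|+|1\rangle\langle2|+\mathrm{h.c.}$, so $K$ is the rotation group of a spin 1. The initial state is $\psi=|0\rangle$ and the target is $\phi=|1\rangle$. At each measurement we allow any observable commuting with $H_{0}$. This includes the energy and each population $P_{k}=|k\rangle\langle k|$.

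Write $(c,b,a)$ for $c|0\rangle+b|1\rangle+a|2\rangle$. The conjugation $C(c,b,a)=(-a^{*},b^{*},-c^{*})$ commutes with $\fk$, and $q=b^{2}-2ac$ is the invariant of Ref.~\cite{Turinici01}. The states $|0\rangle$ and $|2\rangle$ are null, and $|1\rangle$ is real.

We first construct a protocol. A resonant field gives $H=\Omega(|0\rangle\langle1|+|1\rangle\langle2|)+\mathrm{h.c.}$ in the rotating frame. For $\Omega=-i\omega$ with $\omega$ real,
\begin{equation}
\dot c=-\omega b,\qquad\dot b=\omega(c-a),\qquad\dot a=\omega b.\label{rot}
\end{equation}
The propagator $R(\tau)$ of a pulse with $\tau=\sqrt2\int\omega\,dt$ fixes $(1,0,1)$ and rotates the pair $((c-a)/\sqrt2,\,b)$ through the angle $\tau$. The protocol measures only $P=P_{2}$. Since $R(\pi)$ exchanges $|0\rangle$ and $|2\rangle$, it could equally use $P_{0}$.

Set $n=N+2$ and $B_{k}=\sqrt{k(2n-k-1)}$, and define
\begin{equation}
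\xi_{k}^{-}=\tfrac1n(n-k,B_{k},1),\qquad\xi_{k}^{+}=Q\xi_{k}^{-}=\tfrac1n(n-k,B_{k},0).
\end{equation}
Then $\xi_{0}^{+}=|0\rangle$. The vectors $\xi_{k-1}^{+}$ and $\xi_{k}^{-}$ have the same norm and the same $a+c$. Hence $\xi_{k}^{-}=U_{k}\xi_{k-1}^{+}$ for the pulses
\begin{equation}
U_{k}=R(\tau_{k}),\qquad\tan\frac{\tau_{k}}{2}=\frac{\sqrt2}{B_{k-1}+B_{k}},\qquad k=1,\dots,N+1.\label{pulses}
\end{equation}
The record in which level $2$ is never found contributes $B_{N+1}^{2}/n^{2}=1-1/n$.

Part of the population found in level $2$ also reaches the target. To compute it, put $\eta_{k}=\xi_{k}^{-}-(1,0,1)/n$. These vectors satisfy
\[
\eta_{N+1}=\sqrt{1-1/n}\,|1\rangle,\qquad U_{k+1}^{\dagger}\eta_{k+1}=\eta_{k}-\tfrac1n|2\rangle,\qquad Q\eta_{k}=\eta_{k}.
\]
Iterating backward from $\eta_{N+1}$ gives, for every $1\le l\le N$,
\begin{equation}
\bigl|\langle1|U_{N+1}Q\cdots QU_{l+1}|2\rangle\bigr|^{2}=\frac{1}{n(n-1)}.
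\end{equation}
Since $\langle2|U_{i}|2\rangle=\cos^{2}(\tau_{i}/2)$, the record that finds level $2$ exactly at measurements $k,\dots,l$ contributes
\[
\frac{1}{n^{3}(n-1)}\prod_{i=k+1}^{l}\cos^{4}\frac{\tau_{i}}{2}.
\]
For $2\le i\le N$ we have $B_{i}^{2}\ge B_{i-1}^{2}\ge(i-1)n$, so
\[
\cos^{4}\frac{\tau_{i}}2\ge1-2\tan^{2}\frac{\tau_{i}}2\ge1-\frac1{(i-1)n}.
\]
The index $i$ occurs in $(i-1)(N-i+1)$ of the products. Their sum over $1\le k\le l\le N$ is thus at least
\[
\frac{N(N+1)}2-\frac{N(N-1)}{2n}\ge\frac{N(N+1)}{2}\,\frac{n-1}{n}.
\]
These records therefore add at least $N(N+1)/(2n^{4})$ to the yield.

We now bound the yield of an arbitrary protocol. Every allowed eigenprojector is $1$, $P_{k}$ or $1-P_{k}$, and so obeys one of Eqs.~(\ref{step}). Either of them implies, for $t\ge2$,
\begin{equation}
\frac{s(\xi)^{2}}{t+1}\le\frac{s(\Pi\xi)^{2}}{t}+\|\xi\|^{2}-\|\Pi\xi\|^{2},\label{tele}
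\end{equation}
where the Cauchy--Schwarz inequality is used in the case of Eq.~(\ref{stepa}). Along any record let $\xi_{0}=|0\rangle$ and $\xi_{k}=\Pi^{(k)}U_{k}\xi_{k-1}$. Apply Eq.~(\ref{tele}) at the $k$th measurement with $t=n-k$. Equation~(\ref{stepb}) with $\Pi=P_{1}$ also gives $s(\xi_{N})^{2}/2\le\|\xi_{N}\|^{2}-S$. Adding these inequalities and using $s(\xi_{0})=1$, we obtain
\begin{equation}
S\le1-\frac1n=\frac{N+1}{N+2}.
\end{equation}
The pulses (\ref{pulses}) attain this value, so they are exactly optimal for a single record. Together with Eq.~(\ref{record}), this proves for every $N\ge0$ that
\begin{equation}
1-\frac1n+\frac{N(N+1)}{2n^{4}}\;\le\;Y_{N}\;\le\;1-\frac1n+\frac{1}{2n^{2}},\qquad n=N+2.\label{main3}
\end{equation}

The two bounds differ by $(3n-2)/(2n^{4})$. For $N=1$ the pulses (\ref{pulses}) give $37/54\approx68.5\%$, close to the optimum of Ref.~\cite{Shuang08}, and two measurements already give more than $76.1\%$. The upper bound is strictly less than $1-1/(n+1)$. Hence, for every integer $n\ge2$, \emph{the least number of measurements that gives a yield of at least $1-1/n$ is exactly $n-2$}. A yield of $90\%$ takes eight measurements, and $99\%$ takes 98.

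\section{Three-level system assisted by continuous measurements}

Now let $P=P_{2}$ be observed with strength $\gamma$ for a time $T$. The Rabi frequency $\Omega(t)$ is any piecewise continuous complex function, and $Y(\gamma T)$ denotes the supremum of the yield. In this section $n=2+\gamma T/2$.

We again begin with a protocol. Equation~(\ref{noclick}) is Eq.~(\ref{rot}) with $-\gamma a$ added to $\dot a$. Put $\alpha=1/(2n)$. With the field $\omega=\gamma\alpha/b$, it has the solution
\begin{equation}
a=\alpha,\qquad c=1-\alpha-\gamma\alpha t,\qquad b=\sqrt{1-2\gamma\alpha^{2}t-\alpha^{2}-c^{2}}.
\end{equation}
The field is finite, because $b^{2}$ is concave in $t$ and has the positive end values $2\alpha(1-\alpha)$ and $1-1/n-1/(2n^{2})$. At $t=0$ the vector has unit norm and $a+c=1$, so a rotation $R(\tau)$ prepares it from $|0\rangle$. At $t=T$ it has $\|\xi\|^{2}=1-1/n+2/n^{2}$ and $a+c=2/n$. A final rotation makes $a=c$ and leaves $b^{2}=1-1/n$. Both rotations can be made arbitrarily fast, so $Y(\gamma T)\ge1-1/n$.

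To bound the yield for any field, take $u$ and $w$ from Eq.~(\ref{uw}), and put $s=s(u)$ and $\sigma=s\sqrt w$. These are Lipschitz functions of time. We claim that, almost everywhere,
\begin{equation}
\dot\sigma\ge-\gamma z,\qquad z=\sqrt{p(1-p)w}.\label{speed}
\end{equation}
On the set where $s$ is $0$ or $1$, we have $\dot s=0$ almost everywhere, and the claim follows from Eq.~(\ref{uw}). At any other time, choose the phase of $u=(c,b,a)$ so that $b^{2}-2ac=1-s^{2}$. The derivative of $s$ along $-iHu$ is zero, its derivative along $u$ is $s$, and its derivative along $Pu$ is
\[
A=\frac{p+\re(ac)}{s}.
\]
Equation~(\ref{lip}) gives $|A|\le\sqrt p$, and Eq.~(\ref{uw}) gives
\[
\dot\sigma=-\gamma\sqrt w\,\Lambda,\qquad\Lambda=(1-2p)A+p^{2}s.
\]
We check $\Lambda\le\sqrt{p(1-p)}$ in three ranges. For $p\le1/2$,
\[
\Lambda\le\sqrt p\,(1-2p+p^{3/2})\le\sqrt p\,(1-p).
\]
For $1/2<p\le2/3$ we have $|c|<|a|$, so $A>0$ and $\Lambda\le p^{2}\le\sqrt{p(1-p)}$. For $p>2/3$ use $2\re(ac)=\re b^{2}-1+s^{2}\ge p-2+s^{2}$, which gives
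\[
\Lambda\le\left(p^{2}-p+\tfrac12\right)s-\frac{(2p-1)(3p-2)}{2s}.
\]
The right side increases with $s$. At $s=1$ it equals $(1-p)(4p-1)/2\le2p(1-p)\le\sqrt{p(1-p)}$. This proves Eq.~(\ref{speed}).

Since $\sigma(0)=1$ and $1-w(T)=2\gamma\int_{0}^{T}z^{2}dt$, the Cauchy--Schwarz inequality gives
\[
1\le\Bigl[\sigma(T)+\gamma\int_{0}^{T}z\,dt\Bigr]^{2}\le\Bigl(2+\frac{\gamma T}{2}\Bigr)\Bigl[\frac{\sigma(T)^{2}}2+1-w(T)\Bigr].
\]
Thus $0\le w-\sigma^{2}/2\le1-1/n$ at the final time. By Eqs.~(\ref{envelope}) and (\ref{stepb}),
\[
2Y-1\le w^{2}(1-s^{2})\le(w-\sigma^{2}/2)^{2}.
\]
Hence, for every observation strength,
\begin{equation}
1-\frac1n\;\le\;Y(\gamma T)\;\le\;1-\frac1n+\frac1{2n^{2}},\qquad n=2+\frac{\gamma T}{2}.\label{maincont}
\end{equation}
The correspondence $N\leftrightarrow\gamma T/2$, found asymptotically for two levels in Ref.~\cite{Shuang08}, therefore holds for the ladder as well.

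\section{Population transfer in a general system with dynamical symmetry}

Let the system be irreducible but otherwise arbitrary, and let the only available observable be $P=vv^{\dagger}$. Call the pair $(\fk,v)$ \emph{exceptional} if some conjugation $C$ commutes with $\fk$ and satisfies $Cv=v$. By Schur's lemma such a $C$ is unique. In that case define $\chi_{\xi}\in[0,\pi/4]$ for a unit vector $\xi$ by $\cos2\chi_{\xi}=|q(\xi)|$. This section proves the following statement.

\medskip\noindent\textit{For all pure states $\psi$ and $\phi$ there is a constant $\kappa$ such that $Y_{\infty}-\kappa/N\le Y_{N}\le Y_{\infty}$ for all $N\ge1$, where}
\begin{equation}
Y_{\infty}=\begin{cases}\cos^{2}(\chi_{\psi}-\chi_{\phi})&\text{if $(\fk,v)$ is exceptional},\\[2pt]1&\text{otherwise}.\end{cases}\label{main}
\end{equation}
\textit{If $Y_{0}=\cos^{2}\delta$, $0\le\delta\le\pi/2$, is the best yield from fields alone, then also}
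\begin{equation}
1-Y_{N}\ge\tfrac12\left[1-e^{-2\delta^{2}/(N+1)}\right].\label{rate}
\end{equation}

Outside the exceptional case, the loss is thus of order exactly $1/N$ whenever the fields alone do not suffice. For $d=2$ we have $\fk=\mathfrak{su}(2)$, no pair is exceptional, and $Y_{0}=1$. We assume $d\ge3$ from now on.

\subsection{Zeno dynamics orthogonal to the observed state}

Let $W=v^{\perp}$. For $X\in\fk$ and $\xi\in W$,
\begin{equation}
(Qe^{X/M})^{M}\xi=e^{QXQ}\xi+O(1/M),\label{zeno}
\end{equation}
because $Qe^{X/M}$ and $e^{QXQ/M}$ are contractions of $W$ that differ by $O(M^{-2})$. Let $\fz\subset\mathfrak{u}(W)$ be the Lie algebra generated by all $QXQ$ with $X\in\fk$. It is a Zeno algebra of the kind introduced in Ref.~\cite{Burgarth14}. Its connected group $Z$ consists of the finite products of the operators $e^{QXQ}$~\cite{Jurdjevic72}.

A \emph{move} is the application of an element of $K$ to any vector, or of an element of $Z$ to a vector in $W$. Moves are invertible. Suppose that finitely many moves carry $\psi$ to $\psi'$. Dividing $N$ measurements equally among the factors (\ref{zeno}), and keeping only the record that always gives $Q$, we obtain
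\begin{equation}
Y_{N}\ge|\langle\phi|\psi'\rangle|^{2}-O(1/N).\label{moves}
\end{equation}

A theorem of Gichev~\cite{Gichev} states that every orbit of a compact connected group acting irreducibly on a complex space of dimension greater than one meets every complex hyperplane. Hence \emph{any vector can be moved into $W$}. It remains to find which vectors of $W$ are connected by moves.

Consider the real vector space $\cT=\{QXv:X\in\fk\}$, which is the tangent space to the $K$-orbit of the line $\mathbb{C}v$. Its dimension is the codimension in $\fk$ of the stabilizer of that line. This is not $0$, by irreducibility. It is not $1$, because a subalgebra of codimension one in a compact Lie algebra is an ideal and $\fk$ is semisimple. So $\dim_{\mathbb{R}}\cT\ge2$. For $x=QXv$ and $y=QX'v$, substituting $Q=1-P$ gives
\begin{equation}
x\wedge y\equiv xy^{\dagger}-yx^{\dagger}=[QXQ,QX'Q]-Q[X,X']Q\in\fz.\label{wedge}
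\end{equation}
The Zeno algebra therefore always contains nonzero operators of rank at most two. The next two subsections use them to show that one of the following holds:
\begin{itemize}
\item[(a)] moves connect any two unit vectors, up to a phase;
\item[(b)] $(\fk,v)$ is exceptional, and moves connect any two unit null vectors.
\end{itemize}

\subsection{Irreducible Zeno dynamics}

Suppose that $\fz$ is irreducible on $W$. If $Z$ is transitive on the lines of $W$, then (a) holds. We assume that it is not, and derive (b). The argument is of the highest-weight type, in the spirit of the classification of irreducible algebras containing an operator of rank one~\cite{GQS}. We use the fact that an open orbit of a group of isometries is also closed, and so fills a connected manifold.

Take $x,y\in\cT$ independent over $\mathbb{R}$. For a suitable sign, $D=\pm i\,x\wedge y$ has exactly one positive eigenvalue $\lambda$ and at most one negative eigenvalue, counted with multiplicity. Split $W=\mathbb{C}e\oplus W_{0}\oplus W_{-}$ into its positive, zero and negative eigenspaces.

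Let $\fg$ be the complex span of $\fz$ and the identity. Split it as $\fg_{+}\oplus\fg_{0}\oplus\fg_{-}$ according to the sign of the eigenvalues of $[D,\cdot\,]$. Then $\fg_{+}e=0$ and $\fg_{0}e=\mathbb{C}e$. By irreducibility and the Poincar\'e--Birkhoff--Witt theorem, $W$ is spanned by $e$ and the vectors $L_{r}\cdots L_{1}e$, where the $L_{i}\in\fg_{-}$ are eigenvectors of $[D,\cdot\,]$. Each factor lowers the eigenvalue of $D$, so the vectors with $r\ge2$ lie in $W_{-}$. Consequently
\[
W_{0}\subset\fg_{-}e\subset W_{0}\oplus W_{-}.
\]
For $L\in\fg_{-}$ we have $L-L^{\dagger}\in\fz$ and $(L-L^{\dagger})e=Le$. So $\fg_{-}e$ is the tangent space to the $Z$-orbit of the line $\mathbb{C}e$. This orbit is not open. It follows that $W_{-}=\mathbb{C}f$ is nonzero and $\fg_{-}e=W_{0}$. Irreducibility also gives $W_{0}\ne0$.

Next we construct an invariant quadratic form. For $h\in W_{0}$ choose $L_{h}\in\fg_{-}$, linear in $h$, with $[D,L_{h}]=-\lambda L_{h}$ and $L_{h}e=h$. Since $D$ has only one negative eigenvalue, $L_{h}^{3}e=0$, and
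\[
\exp(L_{h})\,e=e+h+\beta(h)f
\]
with $\beta$ a quadratic form. The nonzero multiples of these vectors form a complex hypersurface $\Sigma$. It lies in the orbit of $e$ under the complex group of $\fg$. That orbit has the same dimension, $\dim\fg e=\dim W-1$, so $\fg$ is tangent to $\Sigma$. If $\beta$ vanished, the hyperplane $\mathbb{C}e\oplus W_{0}$ would be invariant. Hence $\beta\neq0$, and
\[
F(z_{1}e+h+z_{2}f)=z_{1}z_{2}-\beta(h)
\]
is an irreducible quadratic polynomial with $\Sigma=\{F=0,\ z_{1}\ne0\}$. The derivative of $F$ along any $L\in\fg$ is a quadratic form vanishing on $\Sigma$, and so is a multiple of $F$. The kernel of $F$ is then invariant, and must be zero. The multiple equals $2\,\mathrm{tr}L/\dim W$, so traceless elements of $\fg$ preserve $F$.

Write the symmetric bilinear form of $F$ as $\langle C\xi|\xi'\rangle$, with $C$ antilinear. Then $C$ commutes with the traceless part of every element of $\fz$. Symmetry gives $\langle C^{2}\xi|\xi\rangle=\|C\xi\|^{2}$, so $C^{2}$ is a positive scalar by Schur's lemma. After rescaling, $C$ is a conjugation on $W$. Its null lines form a connected smooth quadric, since $\dim W\ge3$. The $Z$-orbit of $\mathbb{C}e$ lies in this quadric and has the same dimension, so it is the whole quadric. Moreover $\exp(itD)\in Z$ multiplies $e$ by an arbitrary phase. Thus $Z$ is transitive on the unit null vectors of $W$.

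It remains to extend $C$ to a symmetry of $\fk$. The first part of the argument applies to every independent pair $x,y\in\cT$. It shows that $i\,x\wedge y$ has three distinct eigenvalues, of which the middle one is $0$. Its traceless part anticommutes with $C$, so its spectrum is symmetric about the mean, and the mean is $0$. Hence $\langle x|y\rangle$ is real and $x\wedge y$ commutes with $C$.

For orthonormal $x,y\in\cT$, the vectors $x\pm iy$ are eigenvectors of $x\wedge y$ with eigenvalues $\pm i$. Therefore $C(x+iy)=\zeta(x-iy)$ for some phase $\zeta$, and $C^{2}=1$ gives $C(x-iy)=\zeta(x+iy)$. So $Cx=\zeta x$ and $Cy=\zeta y$. Fixing $x$ and varying $y$ shows that one phase serves for all of $\cT$. We absorb it in $C$, so that $\cT$ consists of real vectors, and extend $C$ to $V$ by $Cv=v$.

Each $X\in\fk$ now has the form $X=X_{R}+i\theta+i\vartheta P$, where $X_{R}$ commutes with $C$ and $\theta,\vartheta$ are real numbers. For a second element $X'$,
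\[
Q[X,X']v=Q[X_{R},X_{R}']v+i\left(\vartheta'\,QXv-\vartheta\,QX'v\right).
\]
The left side lies in $\cT$ and is real, so $\vartheta'\,QXv=\vartheta\,QX'v$. If $\vartheta\ne0$ for some $X$, this forces $\dim\cT\le1$, a contradiction. Hence $\vartheta=0$, and $\mathrm{tr}X=0$ gives $\theta=0$. So $C$ commutes with $\fk$. Any null vector can be moved into $W$ and remains null, which proves (b).

\subsection{Reducible Zeno dynamics}

Suppose instead that $W=W_{1}\oplus W_{2}$, with both summands nonzero, orthogonal and invariant under $\fz$. If $\cT$ were contained in $W_{i}$, then $\mathbb{C}v\oplus W_{i}$ would be invariant under $\fk$. So some $x=x_{1}+x_{2}\in\cT$ has both components nonzero. For any $y\in\cT$, the off-diagonal block of Eq.~(\ref{wedge}) vanishes:
\[
x_{1}y_{2}^{\dagger}=y_{1}x_{2}^{\dagger}.
\]
This implies $y=\zeta x_{1}+\zeta^{*}x_{2}$ for some $\zeta\in\mathbb{C}$. Therefore $\dim\cT=2$, and the orbit of $\mathbb{C}v$ is a surface.

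The ideal of $\fk$ that acts trivially on this surface is semisimple, so it annihilates each line that it preserves. The lines of the orbit span $V$, so this ideal is zero. The isometry group of a connected surface has dimension at most three, and hence $\fk\cong\mathfrak{su}(2)$. The system is thus a spin $j$. Since the stabilizer of $\mathbb{C}v$ is one-dimensional, $v=|m\rangle$ is an eigenvector of a spin component $J_{z}$. For $|m|=j$ the remaining levels form one connected ladder and $\fz$ is irreducible. So we may take $0\le m<j$.

The observation now cuts the ladder into the levels $W_{>}$ above $m$ and the levels $W_{<}$ below $m$, and $Z$ conserves the population $p$ of $W_{>}$. If $j=1$, then $m=0$ and $K=SO(3)$, which is transitive on unit null vectors, so (b) holds. In all other cases $\dim W_{<}=j+m\ge2$.

A rotation can supply any value of $p$. To see this, consider the compact set of pairs $(U,\mathbb{C}\xi)$ with $U\in K$, $\xi\in W_{<}$ a unit vector, and $\langle v|U\xi\rangle=0$. Over each $U$ in the connected group $K$, its fiber is a nonempty projective space. The set is therefore connected. The population of $W_{>}$ in $U\xi$ is $0$ for $U=1$, and it is $1$ for a rotation taking $\xi=|{-j}\rangle$ to $|j\rangle$. Hence \emph{for every $p\in[0,1]$, one move takes some unit vector of $W_{<}$ to a vector of $W$ with that value of $p$}.

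We next find the action of $Z$ at fixed $p$. The complexification of $\fz$ contains $E=QJ_{+}Q$, its adjoint, $QJ_{z}Q$, and
\[
\Delta=2QJ_{z}Q-[E,E^{\dagger}]=\alpha_{+}|m+1\rangle\langle m+1|-\alpha_{-}|m-1\rangle\langle m-1|,
\]
where $\alpha_{\pm}=j(j+1)-m(m\pm1)>0$. Let $E_{>}$ and $E_{<}$ be the terms of $E$ proportional to $|m+2\rangle\langle m+1|$ and $|m-1\rangle\langle m-2|$, with $E_{>}=0$ if $m+1=j$. Under $[\,\cdot\,,\Delta]$ they have eigenvalues $\alpha_{+}$ and $\alpha_{-}$, while the rest of $E$ has eigenvalue $0$.

If $m\ne0$, then $\alpha_{+}\ne\alpha_{-}$, so $E_{>}$ and $E_{<}$ separately belong to the complexified algebra. Repeated commutators with $E$ give all $|k\rangle\langle m+1|$ with $k>m+1$ and all $|m-1\rangle\langle k|$ with $k<m-1$. Together with their adjoints, these show that $\fz\supset\mathfrak{su}(W_{>})\oplus\mathfrak{su}(W_{<})$. The operator $J_{z}$ supplies the relative phase of the two blocks. So $Z$ is transitive on the lines of $W$ with a given $p$. Every line is then connected to the lines with $p=0$, and (a) holds.

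If $m=0$, the time reversal $C|k\rangle=(-1)^{k}|{-k}\rangle$ makes the pair exceptional. The same commutators, started from $E_{>}+E_{<}$, show that the restriction of $\fz$ to $W_{>}$ contains $\mathfrak{su}(W_{>})$. It equals $\mathfrak{u}(W_{>})$, because $J_{z}$ has nonzero trace there. A vector of $W$ has the form $\xi+C\xi'$ with $\xi,\xi'\in W_{>}$, and it is null exactly when $\xi\perp\xi'$. Since $Z$ commutes with $C$, it applies one arbitrary unitary to both $\xi$ and $\xi'$. It is thus transitive on the unit null vectors with a given $p$. All vectors of $W_{<}$ are null, so the rotations found above connect the different values of $p$. This proves (b).

\subsection{Limiting yield and rate of convergence}

In case (a), Eq.~(\ref{moves}) gives $Y_{N}\ge1-O(1/N)$.

Now let the pair be exceptional. Up to a phase, any unit vector is $\cos\chi\,e_{1}+i\sin\chi\,e_{2}$, with $e_{1},e_{2}$ real and orthonormal and $\chi$ as defined above. In the metric $\arccos|\langle\xi|\xi'\rangle|$, the angle $\chi$ is the distance to the set of real lines. The measurement is the average of the identity and conjugation by $1-2P$. Every protocol is therefore a mixture of unitaries commuting with $C$. These conserve $\chi$, and the triangle inequality gives
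\[
Y_{N}\le\cos^{2}(\chi_{\psi}-\chi_{\phi}).
\]
This excludes (a), so (b) holds.

Let $(e_{1},e_{2})$ and $(e_{1}',e_{2}')$ be the real pairs belonging to $\psi$ and $\phi$. By (b), some sequence of moves takes the null vector $(e_{1}+ie_{2})/\sqrt2$ to $(e_{1}'+ie_{2}')/\sqrt2$. Each move commutes with $C$, and a vector lies in $W$ exactly when its real and imaginary parts do. The same sequence can therefore be applied to $\psi$, and it produces $\cos\chi_{\psi}\,e_{1}'+i\sin\chi_{\psi}\,e_{2}'$. The overlap of this state with $\phi$ is $\cos(\chi_{\psi}-\chi_{\phi})$. Equation~(\ref{moves}) completes the proof of Eq.~(\ref{main}).

For Eq.~(\ref{rate}), note that an outcome of probability $\cos^{2}\theta_{k}$ displaces the normalized state by the distance $\theta_{k}$. Let $\theta_{N+1}$ be the final distance to $\phi$. The propagators do not change the distance to the orbit $K\phi$, which is initially $\delta$. Hence $\sum_{k}\theta_{k}\ge\delta$, and every record has
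\[
S=\prod_{k=1}^{N+1}\cos^{2}\theta_{k}\le e^{-\sum_{k}\theta_{k}^{2}}\le e^{-\delta^{2}/(N+1)}.
\]
Equation~(\ref{rate}) now follows from Eq.~(\ref{record}).

\subsection{Level populations and spin systems}

Equation~(\ref{main}) gives a complete controllability criterion when $v$ is a nondegenerate eigenstate of $H_{0}$. Irreducibility is then necessary: $P$ is a function of $H_{0}$, so its measurement conserves the population of every invariant subspace. In the exceptional case $C$ anticommutes with the traceless part of $H_{0}$. The spectrum must then be symmetric, with $d$ odd and $v$ the central level. For nondegenerate $H_{0}$, irreducibility means that the graph of dipole couplings is connected. We conclude that \emph{in any system with nondegenerate levels and a connected coupling graph, observing the ground population allows every transfer between pure states with yield $1-O(1/N)$}. The same holds for every other level except possibly the central one.

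For a spin $j\ge1$ driven by rotations, all observables can be classified. \emph{Repeated measurement of one fixed observable gives $Y_{N}\to1$ for all $\psi$ and $\phi$ if and only if its eigenprojectors are $P$ and $1-P$, where $P$ has rank one and does not commute with time reversal.} For observables with an eigenspace of dimension $d-1$, this is Eq.~(\ref{main}), since any antiunitary operator commuting with rotations is time reversal up to a phase. A scalar observable has no effect.

In the remaining case every eigenspace has dimension at most $d-2$. The lines that can be rotated into an eigenspace then form a compact set of real dimension at most $3+2(d-3)<2(d-1)$. Choose $\psi$ outside this set. The first measurement leaves a state whose largest eigenvalue is bounded away from $1$, and later steps cannot increase it. A target outside the rotation orbit of $\psi$ therefore cannot be approached.

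\section{Conclusion}

Nonselective observation of one fixed state removes every barrier to pure-state transfer in an irreducible system, unless a conjugation preserves both the propagators and that state. The residual loss is of order $1/N$, and this order cannot be improved. For the three-level ladder, Eq.~(\ref{main3}) gives the optimal yield through second order for any number of measurements, and Eq.~(\ref{maincont}) gives it through first order for continuous observation. The exact value of $Y_{N}$ within the interval (\ref{main3}) for $N\ge2$, and the best constant $\kappa$ for a general system, have not been determined. The results assume ideal measurements and place no bound on the field strength.

\begin{thebibliography}{99}
\bibitem{Pechen06} A. Pechen, N. Il'in, F. Shuang, and H. Rabitz, Phys. Rev. A \textbf{74}, 052102 (2006).
\bibitem{Shuang08} F. Shuang, M. Zhou, A. Pechen, R. Wu, O. M. Shir, and H. Rabitz, Phys. Rev. A \textbf{78}, 063422 (2008); arXiv:0902.2596.
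\bibitem{Wang15} Y. Wang, F. Gao, X. Tang, and F. Shuang, \textit{Effective subspace for pure state transfer induced by measurements}, arXiv:1509.05545.
\bibitem{Turinici01} G. Turinici and H. Rabitz, Chem. Phys. \textbf{267}, 1 (2001).
\bibitem{Shuang07} F. Shuang, A. Pechen, T.-S. Ho, and H. Rabitz, J. Chem. Phys. \textbf{126}, 134303 (2007).
\bibitem{Elovenkova23} M. Elovenkova and A. Pechen, \textit{Control landscape of measurement-assisted transition probability for a three-level quantum system with dynamical symmetry}, arXiv:2307.07450.
\bibitem{Vilela03} R. Vilela Mendes and V. I. Man'ko, Phys. Rev. A \textbf{67}, 053404 (2003).
\bibitem{Sugny08} D. Sugny and C. Kontz, Phys. Rev. A \textbf{77}, 063420 (2008).
\bibitem{Facchi02} P. Facchi and S. Pascazio, Phys. Rev. Lett. \textbf{89}, 080401 (2002).
\bibitem{Burgarth14} D. Burgarth, P. Facchi, V. Giovannetti, H. Nakazato, S. Pascazio, and K. Yuasa, Nat. Commun. \textbf{5}, 5173 (2014); arXiv:1403.5752.
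\bibitem{Orsucci15} D. Orsucci \textit{et al.}, \textit{Hamiltonian purification}, arXiv:1411.0316.
\bibitem{Arenz16} C. Arenz \textit{et al.}, \textit{Universal control induced by noise}, arXiv:1601.01212.
\bibitem{Raimond10} J.-M. Raimond \textit{et al.}, \textit{Phase space tweezers for tailoring cavity fields by quantum Zeno dynamics}, arXiv:1007.4942.
\bibitem{Blumenthal22} E. Blumenthal \textit{et al.}, \textit{Demonstration of universal control between non-interacting qubits using the quantum Zeno effect}, arXiv:2108.08549.
\bibitem{Jurdjevic72} V. Jurdjevic and H. J. Sussmann, J. Differential Equations \textbf{12}, 313 (1972).
\bibitem{Gichev} V. M. Gichev, \textit{A note on common zeroes of Laplace--Beltrami eigenfunctions}, arXiv:math/0511688, Corollary 1.
\bibitem{GQS} V. Guillemin, D. Quillen, and S. Sternberg, J. Analyse Math. \textbf{18}, 107 (1967).
\end{thebibliography}

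\end{document}
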